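\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{theorem}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{them}[prop]{Theorem}
\theorembodyfont{\upshape}
\newtheorem{defn}[prop]{Definition}
\newenvironment{pf}{\begin{trivlist}\item[]{\sc Proof.}}%
  {\nolinebreak\hfill$\Box$\end{trivlist}}

\newcommand{\XX}{{\mathfrak X}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\eE}{{\mathcal E}}
\newcommand{\gm}{\Gamma}
\newcommand{\tgm}{\widetilde{\Gamma}}
\newcommand{\bA}{\overline{A}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\B}{{\mathrm B}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ext}{\operatorname{ext}}

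\title{A short proof of the Chern character isomorphism\\
for twisted $K$-theory of orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Tu and Xu proved that, for an $S^1$-gerbe over an orbifold, three groups are
isomorphic: complexified twisted $K$-theory, the periodic cyclic homology of the
twisted convolution algebra, and the twisted cohomology of the inertia orbifold.
We give an elementary proof, for the same maps and in the same generality. One
Koszul complex computes the cyclic homology. A bisection argument reduces the
statement on $K$-theory to single points of the orbit space, where it concerns a
finite sum of matrix algebras. The proof uses no excision, continuity or Morita
invariance theorem for periodic cyclic homology, and it does not assume the
untwisted case.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

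The Chern character identifies the complexified $K$-theory of a compact manifold
with its de Rham cohomology, and Connes \cite{Con} showed that this isomorphism
factors through the periodic cyclic homology of the algebra of smooth functions.
For an orbifold the target has to be the cohomology of the inertia orbifold
\cite{BC,BN,Cra}. For a manifold carrying a gerbe, the de Rham differential has
to be twisted by the $3$-curvature \cite{MS}. Tu and Xu combined these two
modifications in their twisted cohomology $H^*_c(\XX,\alpha)$ and obtained the
following result \cite[Theorem 1.1]{TX}. The notation is recalled in the body of
the paper.

\begin{them}[Tu--Xu]\label{thm:main}
Let $\XX$ be an orbifold, not necessarily compact or effective. Let
$\alpha\in H^3(\XX,\zz)$ be represented by an $S^1$-central extension
$\tgm\to\gm\toto M$ of a proper \'etale groupoid, with connection $\theta$,
curving $B$ and curvature $\Omega$, and put $L=\tgm\times_{S^1}\cc$. Then both
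arrows in
$$K^*_\alpha(\XX)\otimes\cc\xrightarrow{\ \ch\ }HP_*(C_c^\infty(\gm,L))
\xrightarrow{\ \tau\ }H^*_c(\XX,\alpha)$$
are isomorphisms. Here $\ch$ is the Connes--Karoubi Chern character and $\tau$
is given by Eq.~\eqref{eq:tau}.
\end{them}

After constructing $\tau$, the proof in \cite{TX} makes a series of reductions.
It determines how $\tau$ varies with the connection and curving. It localizes by
means of Cuntz--Quillen excision \cite{CQ} and inductive limits, which requires
the compatibility of $\ch$ with the excision boundary maps and the continuity of
$HP_*$. It then replaces the gerbe locally by one of finite order, untwists it
by an eigenspace decomposition, and passes by Morita invariance to a finite
group action. That case is treated by induction on the orders of the
stabilizers, starting from the theorem for manifolds.

The purpose of this paper is to replace all of these reductions by two
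independent steps, neither of which alters the gerbe or its connection.
\begin{enumerate}
\item The leading term of $\tau$ is an isomorphism on Hochschild homology. This
statement is linear over the smooth functions on the orbit space, so a partition
of unity localizes it. In a chart it is read off from one double complex. It
follows formally that $\tau$ is an isomorphism.
\item The composite $\tau\circ\ch$ makes sense for germs along any \emph{closed}
subset of the orbit space. At a point it is an isomorphism because a twisted
group algebra of a finite group is semisimple. Bisection of an interval carries
this from points to the whole space. The only boundary map that occurs is built
from algebra homomorphisms, and is handled by Stokes' formula.
\end{enumerate}
Besides the definitions entering the statement, we use the basic properties of
$C^*$-algebra $K$-theory \cite{Bla}, the lemmas of Hadamard and Poincar\'e, and
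the fact that the Bott generators have non-zero Chern character.

Several ingredients are borrowed. The trace $\Tr$ and the map $\tau$ are those
of \cite{TX}. The formula for $\tau$ and the proof that it is a chain map go
back to Jaffe--Lesniewski--Osterwalder \cite{JLO}, Gorokhovsky \cite{Gor} and
Mathai--Stevenson \cite{MS}; we include the verifications for completeness.
Step~1 adapts the Koszul method of Connes \cite{Con}, and its untwisted
conclusion is known from Brylinski--Nistor \cite{BN} and Crainic \cite{Cra}.
Step~2 is in the spirit of Dold's comparison of half-exact functors \cite{Dold}
and of Dadarlat's fibrewise criterion for $KK$-equivalence \cite{Dad}. It uses
the Atiyah--Hirzebruch construction of the Mayer--Vietoris sequence by a double
mapping cylinder, as in \cite[\S1.3]{BHMS}. Related theorems for global
quotients are due to Adem--Ruan \cite{AR}, Freed--Hopkins--Teleman \cite{FHT}
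and Solleveld \cite{Sol}. The last of these also ends with semisimple algebras,
reached through excision and an equivariant triangulation.

Sections 2 and 3 set up the convolution algebra, twisted cohomology and the
trace. Section 4 carries out Step~1. Section 5 carries out Step~2 and concludes
the proof.

\section{Gerbes and convolution algebras}

\subsection{Orbifolds}

Manifolds are Hausdorff and second countable. Let $\gm\toto M$ be a proper
\'etale groupoid presenting $\XX$. The product $\gamma\gamma'$ is defined when
$s(\gamma)=t(\gamma')$. A \emph{bisection} is an open subset of $\gm$ on which
$s$ and $t$ are injective. The orbit space $X=M/\gm$ is locally compact,
Hausdorff and second countable. A smooth function on $X$ is an invariant smooth
function on $M$. Summing bump functions along orbits gives smooth partitions of
unity on $X$.

Each $x\in M$ has a \emph{chart} \cite{MP}. This is a neighborhood $V$,
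identified with a Euclidean space with origin $x$, on which the finite
stabilizer $G$ of $x$ acts orthogonally, and such that the arrows from $V$ to
$V$ form the action groupoid $G\times V$, with $s(g,v)=v$ and $t(g,v)=gv$.

\subsection{Connections and curvings}

The central extension gives the Hermitian line bundle $L\to\gm$ an associative
product $L_\gamma\otimes L_{\gamma'}\cong L_{\gamma\gamma'}$ and an involution,
and it trivializes $L$ over $M$. Let $\nabla$ be the covariant differential
defined by $\theta$, and put $\Theta=2\pi iB\in\Omega^2(M)$. The equations
$\partial\theta=0$, $d\theta=\partial B$ and $dB=\Omega$, which define a
connection, a curving and its curvature, say that the product of $L$ is parallel,
that $\nabla$ has curvature $s^*\Theta-t^*\Theta$, and that
$d\Theta=2\pi i\Omega$. In particular $\nabla=d$ over $M$, and $d\Theta$ is
$\gm$-invariant.

On the manifold of composable pairs, the multiplication $m$ and the projections
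$\pr_1,\pr_2$ are local diffeomorphisms to $\gm$. Convolution on
$\Omega^*_c(\gm,L)$ is the associative product
$\omega\eta=m_!(\pr_1^*\omega\wedge\pr_2^*\eta)$, where $m_!$ sums over the
fibres of $m$. A form $\beta$ on $M$ acts as a multiplier, by
$\beta\omega=t^*\beta\wedge\omega$ and $\omega\beta=\omega\wedge s^*\beta$.
Invariant forms are therefore graded central. Since the product of $L$ is
parallel and $m_!$ commutes with $\nabla$, we have
\begin{equation}\label{eq:curved}
\nabla(\omega\eta)=(\nabla\omega)\eta+(-1)^{|\omega|}\omega\nabla\eta,
\qquad \nabla^2\omega=[\omega,\Theta].
\end{equation}

In a chart, let $D=\bigoplus_{g\in G}L_{(g,0)}$. This twisted group algebra is a
finite-dimensional $C^*$-algebra. We fix unit vectors $w_g\in L_{(g,0)}$.
Parallel transport along the rays $r\mapsto(g,rv)$ extends each $\xi\in D$ to a
smooth section $\hat\xi$ of $L$ over $G\times V$. Products of rays are rays, so
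\begin{equation}\label{eq:hat}
\hat\xi\,\hat\eta=\widehat{\xi\eta}\qquad(\xi,\eta\in D).
\end{equation}

\subsection{Twisted $K$-theory}

Put $A=C_c^\infty(\gm,L)$, and let $\tA$ be its unitization. For $x\in M$,
convolution defines a representation $\pi_x$ of $A$ on $\ell^2(s^{-1}(x),L)$.
Let $\bA$ be the completion of $A$ in the norm $\sup_x\|\pi_x(a)\|$. By
definition $K^*_\alpha(\XX)=K_*(\bA)$ \cite{TXL}. On sections supported in one
bisection, the norm is the supremum norm.

The algebras $M_N(\tA)$ are stable under holomorphic functional calculus
\cite{TXL}. Indeed, by properness the powers of any $a\in M_N(A)$ are supported
in one compact set, and locally in $x$ the operator $\pi_x(a)$ is a finite
matrix depending smoothly on $x$.

For $U\subset X$ open, let $A_U\subset A$ be the ideal of sections whose support
lies over $U$, and let $\bA_U$ be its closure in $\bA$.

\section{Twisted cohomology}

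\subsection{The twisted de Rham complex}

The set of loops $S\gm=\{\gamma\mid s(\gamma)=t(\gamma)\}$ is a closed
submanifold of $\gm$, equal to $\coprod_g\{g\}\times V^g$ over a chart. The
groupoid acts by conjugation on $S\gm$ and on $L'=L|_{S\gm}$. The restriction
$\nabla'$ of $\nabla$ is invariant because the product of $L$ is parallel, and it
is flat because $s=t$ on $S\gm$.

\begin{defn}[\cite{TX}]
Let $\eE^k$ be the space of invariant $L'$-valued $k$-forms on $S\gm$ whose
support lies over a compact subset of $X$. The twisted cohomology
$H^*_c(\XX,\alpha)$ is the cohomology of the $\zz/2$-graded complex
$\eE=\bigoplus_k\eE^k$ with differential $d_\Theta=\nabla'-d\Theta\wedge$.
\end{defn}

In \cite{TX} this complex and the periodic cyclic complex are written as
$2$-periodic complexes with a formal variable $u$. We set $u=1$ throughout. For
$U\subset X$ open, $\eE_U\subset\eE$ denotes the subcomplex of forms supported
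over a compact subset of $U$.

\subsection{The trace}

Write $\omega|_{S\gm}$ for the pull-back of a form to $S\gm$. Define
$\Tr:\Omega^*_c(\gm,L)\to\eE$ by the locally finite sum
\begin{equation}\label{eq:Tr}
(\Tr\omega)_\ell=\sum_{t(\gamma)=s(\ell)}
\gamma_*\big((\omega|_{S\gm})_{\gamma^{-1}\ell\gamma}\big),\qquad \ell\in S\gm .
\end{equation}
This map is linear over the invariant forms on $M$. Since $\nabla'$ is
invariant, $\nabla'\Tr=\Tr\nabla$.

\begin{lem}\label{lem:trace}
$\Tr(\omega\eta)=(-1)^{|\omega||\eta|}\Tr(\eta\omega)$.
\end{lem}

\begin{pf}
By a partition of unity we may assume that $\omega$ and $\eta$ are supported in
bisections $W$ and $W'$. Consider the manifold of pairs
$(\gamma,\gamma')\in W\times W'$ that are composable in both orders. The maps
$\gamma\gamma'$ and $\gamma'\gamma$ are open embeddings of it into $S\gm$. The
forms $(\omega\eta)|_{S\gm}$ and $(\eta\omega)|_{S\gm}$ are supported in their
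respective images, and pull back to $\pr_1^*\omega\wedge\pr_2^*\eta$ and
$\pr_2^*\eta\wedge\pr_1^*\omega$. Conjugation by $W'$ takes $\gamma\gamma'$ to
$\gamma'\gamma$, and takes $\xi\xi'$ to $\xi'\xi$ for $\xi\in L_\gamma$,
$\xi'\in L_{\gamma'}$. Hence it takes $(\omega\eta)|_{S\gm}$ to
$(-1)^{|\omega||\eta|}(\eta\omega)|_{S\gm}$. Such a conjugation only reindexes
the sum \eqref{eq:Tr}.
\end{pf}

The lemma also holds when one factor is an arbitrary form on $M$, since that
form can be cut off without changing either product.

\section{Periodic cyclic homology}

\subsection{The chain map}

As in \cite{TX}, tensor products of spaces of sections are completed inductive
tensor products. Thus $A^{\otimes k}=C_c^\infty(\gm^k,L^{\boxtimes k})$, and we
write formulas on elementary tensors, whose span is dense. Put $CC_0=A$ and
$CC_k=\tA\otimes A^{\otimes k}$ for $k\geq1$, and
\begin{align*}
b'(a_0\otimes\cdots\otimes a_k)&=\sum_{j=0}^{k-1}(-1)^j
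 a_0\otimes\cdots\otimes a_ja_{j+1}\otimes\cdots\otimes a_k,\\
b(a_0\otimes\cdots\otimes a_k)&=b'(a_0\otimes\cdots\otimes a_k)
 +(-1)^ka_ka_0\otimes a_1\otimes\cdots\otimes a_{k-1},\\
\B(a_0\otimes\cdots\otimes a_k)&=\sum_{j=0}^k(-1)^{jk}\,
 1\otimes a_j\otimes\cdots\otimes a_k\otimes a_0\otimes\cdots\otimes a_{j-1}
 \qquad(a_0\in A),
\end{align*}
with $\B(1\otimes\cdots)=0$. Then $HP_*(A)$ is the homology of the
$\zz/2$-graded complex $(\prod_kCC_k,\,b+\B)$. Set
$$\langle\omega_0,\dots,\omega_k\rangle=\int_{\Delta^k}
\Tr\big(\omega_0e^{r_0\Theta}\omega_1e^{r_1\Theta}\cdots
\omega_ke^{r_k\Theta}\big)\,dr_1\cdots dr_k ,$$
where $\Delta^k=\{r_j\ge0,\ r_0+\dots+r_k=1\}$, and define
\begin{equation}\label{eq:tau}
\tau(a_0\otimes\cdots\otimes a_k)=\langle a_0,\nabla a_1,\dots,\nabla a_k\rangle .
\end{equation}
This vanishes for $k>\dim M$, so $\tau$ maps $\prod_kCC_k$ to $\eE$.

\begin{prop}\label{prop:chain}
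$d_\Theta\,\tau=\tau\,(b+\B)$.
\end{prop}

\begin{pf}
We have $\nabla e^{r\Theta}=r\,d\Theta\,e^{r\Theta}$, the form $d\Theta$ is
graded central, and $\sum r_j=1$. So Eq.~\eqref{eq:curved} gives, with
$\nabla1=0$,
$$d_\Theta\tau(a_0\otimes\cdots\otimes a_k)
=\langle\nabla a_0,\dots,\nabla a_k\rangle+\sum_{j=1}^k(-1)^{j-1}
\langle a_0,\nabla a_1,\dots,[a_j,\Theta],\dots,\nabla a_k\rangle .$$

In the $j$-th term of $\tau\B$, rotate $\nabla a_0$ to the front by
Lemma~\ref{lem:trace}. This cancels the sign $(-1)^{jk}$ and merges two
exponentials. The result is the integral defining
$\langle\nabla a_0,\dots,\nabla a_k\rangle$ with an extra factor $r_{j-1}$, the
index being read modulo $k+1$. These factors add up to $1$, so $\tau\B$ gives
the first term.

In $\tau b$, expand each $\nabla(a_ja_{j+1})$, and in the last term rotate $a_k$
to the end. For each $j\geq1$ there are then two terms in which $a_j$ is not
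differentiated. Their sum is
$$(-1)^{j-1}\int_{\Delta^{k-1}}\Tr\big(a_0\cdots\nabla a_{j-1}\,
[a_j,e^{r_{j-1}\Theta}]\,\nabla a_{j+1}\cdots\big).$$
Since $[a,e^{r\Theta}]=\int_0^re^{r'\Theta}[a,\Theta]e^{(r-r')\Theta}dr'$, this
is the $j$-th summand above.
\end{pf}

\subsection{Hochschild homology}

The component of $\tau$ of lowest form degree is
$$\tau_0(a_0\otimes\cdots\otimes a_k)=\frac1{k!}\Tr(a_0\nabla a_1\cdots\nabla a_k)
\in\eE^k .$$
Proposition~\ref{prop:chain}, read in lowest degree, gives $\tau_0b=0$. To show
that $\tau_0$ is an isomorphism on homology we need one standard lemma.

\begin{lem}\label{lem:koszul}
Let $f:N\to W$ be a submersion from a manifold to a vector space, and let
$E\to N$ be a vector bundle. The complex $C_c^\infty(N,E)\otimes\Lambda^*W^*$,
whose differential is contraction with $f$, is a resolution of
$C_c^\infty(f^{-1}(0),E)$ via restriction.
\end{lem}

\begin{pf}
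Write $f=(f_1,\dots,f_r)$. By Hadamard's lemma and a partition of unity,
multiplication by $f_1$ is injective with cokernel $C_c^\infty(f_1^{-1}(0),E)$.
The complex is the cone of this multiplication on the complex for
$(f_2,\dots,f_r)$. It is therefore quasi-isomorphic to the complex for
$(f_2,\dots,f_r)$ on $f_1^{-1}(0)$, and we conclude by induction.
\end{pf}

\begin{prop}\label{prop:HH}
The map $\tau_0:H_k(CC_*,b)\to\eE^k$ is bijective for every $k$.
\end{prop}

\begin{pf}
\emph{Localization.} Let $\zeta\in A^{\otimes k}$, $k\ge1$. If
$e\in C_c^\infty(M)$ equals $1$ at $t(\gamma_1)$ for all
$(\gamma_1,\dots,\gamma_k)$ in the support of $\zeta$, then
\begin{equation}\label{eq:unit}
b'(e\otimes\zeta)=\zeta-e\otimes b'\zeta .
\end{equation}
So $(A^{\otimes k},b')_{k\geq1}$ is acyclic. For $U\subset X$ open, put
$C_k(U)=A_U\otimes A^{\otimes k}$; this is a subcomplex for $b$. The quotient
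$CC_*/C_*(X)$ is, up to sign, the acyclic complex just considered. Hence we may
replace $CC_*$ by $C_*(X)$.

Smooth functions on $X$ act on $C_*(X)$ through the first factor, and this
action commutes with $b$ and with $\tau_0$. A partition of unity writes any form
in $\eE$ as a finite sum of forms in spaces $\eE_U$, with $U$ the image of a
chart. It also writes any cycle killed by $\tau_0$ as a finite sum of such
cycles in the corresponding complexes $C_*(U)$. It thus suffices to prove that
$\tau_0:H_k(C_*(U))\to\eE^k_U$ is bijective when $U$ is the image of a chart $V$.

\smallskip
\emph{A double complex.} Let $P=C_c^\infty(s^{-1}V,L)$ and
$Q=C_c^\infty(t^{-1}V,L)$, a left and a right ideal of $A$. Regard
$\Lambda^*V^*$ as the space of constant forms on $V$. Let $v_j$ be linear
coordinates on $V$, and let $\iota_j$ be contraction with
$\partial/\partial v_j$. Put
$$N_{p,q}=(P\otimes\Lambda^qV^*\otimes Q)\otimes A^{\otimes p}.$$
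The horizontal differential $b$ is the Hochschild boundary with coefficients in
the bimodule in parentheses. The vertical differential and an action of $G$ are
defined on that bimodule by
\begin{align*}
\kappa(z\otimes\omega\otimes y)&=\sum_j\big(z\otimes\iota_j\omega\otimes v_jy
 -zv_j\otimes\iota_j\omega\otimes y\big),\\
g\cdot(z\otimes\omega\otimes y)&=z\hat w_g^{-1}\otimes g_*\omega\otimes\hat w_gy .
\end{align*}
This is an action because, by Eq.~\eqref{eq:hat}, $\hat w_g\hat w_{g'}$ is a
constant multiple of $\hat w_{gg'}$. The maps $b$ and $\kappa$ commute with each
other and with $G$. We compute the homology of the total complex of $N^G$ in two
ways, using that taking $G$-invariants is exact.

The map $\kappa$ is contraction with the submersion $t(\gamma')-s(\gamma)$,
where $(\gamma,\gamma')\in s^{-1}V\times t^{-1}V$. Its zero set consists of the
composable pairs. Multiplication makes this zero set a principal $G$-bundle over
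the set of arrows lying over $U$, because the arrows from a given point over $U$
into $V$ form a $G$-torsor. By Lemma~\ref{lem:koszul}, the column $N^G_{p,*}$ is
therefore a resolution of $C_p(U)$, with augmentation
$$\mu(z\otimes1\otimes y\otimes a_1\otimes\cdots\otimes a_p)
=zy\otimes a_1\otimes\cdots\otimes a_p .$$

In a row, write the factors in the order
$y\otimes a_1\otimes\cdots\otimes a_p\otimes z$. Then $b$ becomes $b'$.
Eq.~\eqref{eq:unit}, with $e\in C_c^\infty(V)$, shows that $N_{*,q}$ is a
resolution of $C_c^\infty(G\times V,L)\otimes\Lambda^qV^*=\Omega_c^q(G\times V,L)$,
with augmentation
$$\nu(z\otimes\omega\otimes y)=yz\,\omega .$$
On $\Omega^*_c(G\times V,L)$ the group acts by conjugation, and $\kappa$ induces
contraction with $gv-v$ at the point $(g,v)$. The map $v\mapsto gv-v$ is a
submersion onto $W=(V^g)^\perp$, and
$\Lambda^*V^*=\Lambda^*W^*\otimes\Lambda^*(V^g)^*$. By Lemma~\ref{lem:koszul},
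pull-back to the loops identifies the homology of this contraction with
$\bigoplus_g\Omega_c^*(\{g\}\times V^g,L')$. The invariant part of this space is
$\eE_U$, and on $G$-invariant forms $\Tr$ is $|G|$ times the pull-back. We have
thus obtained isomorphisms
\begin{equation}\label{eq:edge}
H_k(C_*(U))\xleftarrow{\ \mu\ }H_k(\operatorname{Tot}N^G)
\xrightarrow{\ \Tr\circ\nu\ }\eE_U^k .
\end{equation}

\emph{Comparison with $\tau_0$.} Define $T,T':N_{p,q}\to\eE$ on
$z\otimes\omega\otimes y\otimes a_1\otimes\cdots\otimes a_p$ by
$$T=\Tr(z\,\omega\,y\,\nabla a_1\cdots\nabla a_p),\qquad
T'=\Tr(z\,\omega\,\nabla y\,\nabla a_1\cdots\nabla a_p).$$
Then $T=k!\,\tau_0\mu$ on $N_{k,0}$, and $T=\Tr\circ\nu$ on $N_{0,k}$. Moreover,
on $N_{p,q}$,
$$T'b=T\quad(p\geq1),\qquad T'\kappa=(-1)^{q-1}q\,T\quad(q\geq1).$$
For the first identity, expand by the Leibniz rule and use
Lemma~\ref{lem:trace}: the terms with an undifferentiated $a_j$ cancel in pairs.
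The second follows from $\nabla(v_jy)-v_j\nabla y=dv_j\,y$ and
$\sum_j\iota_j\omega\wedge dv_j=(-1)^{q-1}q\,\omega$.

A total cycle $(\zeta_{p,q})$ of degree $k$ satisfies
$b\zeta_{p+1,q}=\pm\kappa\zeta_{p,q+1}$ for $p+q=k-1$. Applying $T'$ gives
$T\zeta_{p+1,q}=\pm(q+1)T\zeta_{p,q+1}$. Hence
$T\zeta_{k,0}=\pm k!\,T\zeta_{0,k}$, with a sign depending only on $k$. So
$\tau_0\mu=\pm\Tr\circ\nu$ in \eqref{eq:edge}, and $\tau_0$ is bijective.
\end{pf}

\begin{cor}\label{cor:HP}
The map $\tau:HP_*(A)\to H^*_c(\XX,\alpha)$ is an isomorphism.
\end{cor}

\begin{pf}
The mapping cone of $\tau$ is $\prod_k(CC_{k-1}\oplus\eE^k)$. Its differential
is the sum of $\partial_0(\zeta,\omega)=(-b\zeta,\tau_0\zeta)$, which lowers $k$
by one, and of terms which raise $k$. By Proposition~\ref{prop:HH},
$\partial_0$ is acyclic. The lowest component of a cycle is a $\partial_0$-cycle,
so it equals $\partial_0\eta$ for some homogeneous $\eta$. Subtracting the full
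boundary of $\eta$ leaves a cycle that starts in a higher degree. Repeat this.
The successive $\eta$ have increasing degrees, so their sum exists in the
product, and its boundary is the given cycle.
\end{pf}

\section{The Chern character}

For every complex algebra $R$ there are natural homomorphisms
$\ch:K_0(R)\to HP_0(R)$ and $\ch:GL_\infty(R)\to HP_1(R)$, defined with algebraic
tensor products \cite[Chapter 8]{Lod}. Here $GL_N(R)$ is the group of invertible
elements of $1+M_N(R)$. For $R=A$, after completing the tensor products, these
maps are invariant under smooth homotopies and so descend to $K_*(\bA)$. This is
the map $\ch$ of Theorem~\ref{thm:main}.

We shall use the following classical form of Bott's theorem (see \cite{AH}, and
\cite{Get} for the odd case).
\begin{itemize}
\item[(Bott)] For $R=C_c^\infty(\rr^n)$, the map $\ch$ followed by
$f_0\otimes\cdots\otimes f_k\mapsto\frac1{k!}f_0\,df_1\cdots df_k$ induces an
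isomorphism $K^*(\rr^n)\otimes\cc\to H^*_c(\rr^n)$.
\end{itemize}
Explicitly, $K^*(\rr^n)$ is $\zz$, in the parity of $n$, and the form
$\operatorname{tr}(e(de)^n)$, respectively $\operatorname{tr}((v^{-1}dv)^n)$, of
a generator has non-zero integral.

\subsection{Germs along closed subsets}

Let $Z\subset X$ be closed, with complement $U$. Put
$$A[Z]=A/A_U,\qquad \bA[Z]=\bA/\bA_U,\qquad \eE[Z]=\eE/\eE_U .$$
The first and third spaces consist of germs along $Z$. If one of the $a_j$ lies
in $A_U$, then $\tau(a_0\otimes\cdots\otimes a_k)\in\eE_U$. So $\tau$ maps the
algebraic periodic cyclic complex of $A[Z]$ to $\eE[Z]$.

\begin{lem}\label{lem:germ}
The maps $K_0(A[Z])\to K_0(\bA[Z])$ and $GL_\infty(A[Z])\to K_1(\bA[Z])$ are
surjective, and $\tau\circ\ch$ vanishes on their kernels.
\end{lem}

\begin{pf}
This is the usual density argument. Suppose that the image of $m\in M_N(A)$ over
$\bA[Z]$ has norm less than $\varepsilon\leq1$. Choose $m'\in M_N(A_U)$ with
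$\|m-m'\|<\varepsilon$, and a smooth $\varphi:X\to[0,1]$ equal to $1$ near $Z$
with $\varphi m'=0$. Then $\varphi m$ has the same germ as $m$, and
$\|\varphi m\|<\varepsilon$. So $(1+\varphi m)^{-1}$ and $(1+\varphi m)^{-1/2}$
exist in $M_N(\tA)$. In particular, a matrix over the unitization of $A[Z]$ is
invertible as soon as its image is: multiply it, on either side, by an
approximate inverse with the correct scalar part.

Given an idempotent over the unitization of $\bA[Z]$, approximate it by the
image of some $a\in M_N(\tA)$ with the same scalar part, and put $m=4(a^2-a)$.
The germ of $\frac12+(a-\frac12)(1+\varphi m)^{-1/2}$ is an idempotent whose
image is close to the given one, hence conjugate to it. If the images of two
idempotent germs $e,e'$ are conjugate, approximate the conjugating matrix by a
germ $v$. Then $e've+(1-e')v(1-e)$ is invertible and conjugates $e$ to $e'$.
Thus the map on $K_0$ is bijective.

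The second map is surjective by density. Subdividing and approximating a path
shows that its kernel is generated by germs of matrices $1+m$ with $m$ as above.
Such a germ lifts to $1+\varphi m\in GL_N(A)$, which is trivial in $K_1(\bA)$ and
is therefore killed by $\tau\circ\ch$.
\end{pf}

From now on we fix a parity $i\in\{0,1\}$. The two parities are treated
separately, by the same argument. Lemma~\ref{lem:germ} shows that $\tau\circ\ch$
induces a map
$$c:k(Z)\to h(Z),\qquad k(Z)=K_i(\bA[Z])\otimes\cc,\quad h(Z)=H^i(\eE[Z]),$$
which commutes with restriction to closed subsets. Both functors are
\emph{continuous}: for a decreasing sequence of closed sets $Z_j$ with
intersection $Z$,
$$k(Z)=\varinjlim k(Z_j),\qquad h(Z)=\varinjlim h(Z_j).$$
Indeed, the complements satisfy $A_U=\bigcup A_{U_j}$ and
$\eE_U=\bigcup\eE_{U_j}$ by compactness of supports, and $K$-theory and
cohomology commute with inductive limits.

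All of this applies to $\XX\times\rr^n$ with the pulled-back gerbe, connection
and curving. Its $C^*$-algebra is $C_0(\rr^n,\bA)$. We use the same notation for
closed subsets of $X\times\rr^n$.

\begin{defn}
A closed set $Z\subset X$ is \emph{good} if
$c:k(Z\times\rr^n)\to h(Z\times\rr^n)$ is bijective for all $n\geq0$.
\end{defn}

\subsection{The case of a point}

\begin{prop}\label{prop:point}
Every point of $X$ is good.
\end{prop}

\begin{pf}
Let $Z$ consist of the orbit $O$ of $x\in M$, let $U=X\setminus Z$, and take a
chart $V$ at $x$.

\emph{$K$-theory.} The arrows over $O$ form a closed discrete subgroupoid
$\gm_O$. Choose, for each point of $O$, a unit vector of $L$ over an arrow from
$x$ to that point, taking $1$ at $x$ itself. This identifies $C_c(\gm_O,L)$ with
the algebra $M_O(D)$ of finitely supported $O\times O$ matrices over $D$.
Restriction $A\to M_O(D)$ is surjective. Its kernel lies in $\bA_U$, because a
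section supported in a bisection and vanishing on $\gm_O$ is a uniform limit of
such sections vanishing near $\gm_O$. We get a $*$-homomorphism
$M_O(D)\to\bA[Z]$ with dense image. It is injective, since $\pi_x$ factors
through $\bA[Z]$ and is faithful on $M_O(D)$. Hence
$\bA[Z]\cong{\mathcal K}(\ell^2O)\otimes D$.

By Eq.~\eqref{eq:hat}, sending $\xi$ to the germ of $\hat\xi$ is a homomorphism
$D\to A[Z]$, and it lifts the embedding of $D$ as the corner at $x$. Choose a
minimal projection $e_l$ in each simple summand of $D$. By stability of
$K$-theory, the homomorphisms
$$\psi_l:C_c^\infty(\rr^n)\to A[Z\times\rr^n],\qquad f\mapsto\hat e_l\otimes f,$$
induce an isomorphism $\bigoplus_lK^i(\rr^n)\otimes\cc\cong k(Z\times\rr^n)$.

\emph{Cohomology.} Since $\nabla'$ is flat, the sections $\hat w_g$ are parallel
on $\{g\}\times V^g$. So $\eE[Z\times\rr^n]$ is the $G$-invariant part of the sum
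over $g$ of the spaces of germs along $\{0\}\times\rr^n$ of compactly supported
$L_{(g,0)}$-valued forms on $V^g\times\rr^n$, with differential
$d-d\Theta\wedge$. Let $\Theta_G$ be the average of $\Theta|_V$ over $G$. Then
$d\Theta_G=d\Theta$, so multiplication by $e^{-\Theta_G}$ turns this differential
into $d$. It does not affect the pull-back $\rho$ to $\{0\}\times\rr^n$. By the
Poincar\'e lemma in the directions $V^g$,
$$\rho:\eE[Z\times\rr^n]\to D^G\otimes\Omega_c^*(\rr^n)$$
is a quasi-isomorphism. Here $G$ acts on $D$ by conjugation with the $w_g$, so
$D^G$ is the center of $D$.

\emph{The map $c$.} Pull-back to $G\times\{0\}\times\rr^n$ respects convolution
of forms on $G\times V\times\rr^n$, kills $\Theta$, and turns $\nabla$ into $d$.
Therefore
$$\rho\,\tau(\psi_lf_0\otimes\cdots\otimes\psi_lf_k)
=\Big(\sum_{g\in G}w_ge_lw_g^{-1}\Big)\otimes\frac1{k!}f_0\,df_1\cdots df_k .$$
The element in parentheses is central, non-zero by positivity, and contained in
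the $l$-th simple summand. These elements thus form a basis of $D^G$, and the
proposition follows from (Bott).
\end{pf}

\subsection{The Mayer--Vietoris sequence}

\begin{prop}\label{prop:MV}
Let $Z_1,Z_2\subset X$ be closed, with union $Z$ and intersection $Z_0$. There is
a commutative diagram with exact rows
$$\xymatrix@C=14pt{
k(Z_1\times\rr)\oplus k(Z_2\times\rr)\ar[r]\ar[d]^c&
k(Z_0\times\rr)\ar[r]^-{\partial}\ar[d]^c& k(Z)\ar[r]\ar[d]^c&
k(Z_1)\oplus k(Z_2)\ar[r]\ar[d]^c& k(Z_0)\ar[d]^c\\
h(Z_1\times\rr)\oplus h(Z_2\times\rr)\ar[r]&
h(Z_0\times\rr)\ar[r]^-{\partial}& h(Z)\ar[r]&
h(Z_1)\oplus h(Z_2)\ar[r]& h(Z_0)}$$
in which the unlabelled arrows are restrictions or differences of restrictions.
\end{prop}

\begin{pf}
The assignments $U\mapsto\eE_U$ and $U\mapsto\bA_U$ take finite unions to sums,
by partitions of unity. They also preserve finite intersections; for $\bA_U$,
recall that the intersection of two closed ideals is their product. Hence
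\begin{equation}\label{eq:ses}
0\to\eE[Z]\to\eE[Z_1]\oplus\eE[Z_2]\to\eE[Z_0]\to0
\end{equation}
is exact, and $\bA[Z]$ is the fibre product of $\bA[Z_1]$ and $\bA[Z_2]$ over
$\bA[Z_0]$.

\emph{The lower row.} Let $\lambda$ be the coordinate on $\rr$, and put
$\int\eta=\int_\rr\iota_{\partial/\partial\lambda}\eta\,d\lambda$. This map gives
isomorphisms $h(Z_j\times\rr)\cong H^{i-1}(\eE[Z_j])$. Indeed, the homotopy in the
Poincar\'e lemma with compact supports \cite[\S4]{BT} involves only $\lambda$, so
it passes to germs and anticommutes with $d\Theta\wedge$. We take the long exact
sequence of \eqref{eq:ses}, with connecting map $\delta$, and put
$\partial=\delta\circ\int$.

\emph{The upper row.} Consider the closed set
$$Y=(Z_1\times\{0\})\cup(Z_0\times[0,1])\cup(Z_2\times\{1\})\subset X\times\rr .$$
By the fibre product property, $\bA[Y]$ consists of the triples $(a_1,f,a_2)$ in
which $a_j\in\bA[Z_j]$ and $f$ is a path in $\bA[Z_0]$ from $a_1|_{Z_0}$ to
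$a_2|_{Z_0}$. Pull-back along the projection, and extension by zero after
identifying $\rr$ with $(0,1)$ by an increasing diffeomorphism, give algebra
homomorphisms
$$A[Z]\xrightarrow{\ \pr^*\ }A[Y]\xleftarrow{\ \ext\ }A[Z_0\times\rr].$$
The same maps exist for $\bA$ and $\eE$. They commute with $\tau$, and hence
with $c$.

The map $\pr^*:k(Z)\to k(Y)$ is bijective by the five lemma. Indeed, $\pr^*$
maps the kernel of $\bA[Z]\to\bA[Z_1]$ isomorphically onto the ideal of triples
$(0,0,a_2)$. On the quotients it is the inclusion of $\bA[Z_1]$, by constant
paths, in the algebra of pairs $(a_1,f)$, which is a homotopy equivalence. We put
$\partial=(\pr^*)^{-1}\circ\ext$ and take the exact sequence of the extension
$$0\to\bA[Z_0\times\rr]\xrightarrow{\ \ext\ }\bA[Y]\to\bA[Z_1]\oplus\bA[Z_2]\to0 .$$
Comparing this with the extension
$C([0,1],\bA[Z_0])\to\bA[Z_0]\oplus\bA[Z_0]$ shows that its connecting maps are,
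up to sign and suspension isomorphisms, the differences of restrictions. So the
upper row is exact.

\emph{Commutativity.} Only the square containing $\partial$ needs an argument.
Let $y\in k(Z_0\times\rr)$, and let $\eta$ and $\omega$ be cocycles representing
$c(y)$ and $c(\partial y)$. Since $\pr^*\partial y=\ext y$, we have
$\pr^*\omega-\ext\eta=d_\Theta\beta$ for some $\beta\in\eE[Y]$. Pulling $\beta$
back to $\lambda=0$ and $\lambda=1$ gives primitives $\beta_1\in\eE[Z_1]$ and
$\beta_2\in\eE[Z_2]$ of $\omega$. Integrating the same equation over $[0,1]$
shows, by Stokes' formula, that $\beta_1-\beta_2$ and $\int\eta$ are cohomologous
in $\eE[Z_0]$. By the definition of $\delta$, this means that
$[\omega]=\delta[\int\eta]$.
\end{pf}

\subsection{Proof of the main theorem}

\begin{lem}\label{lem:bisect}
Let $Z\subset X$ be closed and let $f:Z\to[0,1]$ be continuous. If every fibre of
$f$ is good, then $Z$ is good.
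\end{lem}

\begin{pf}
For a closed interval or a point $I\subset[0,1]$, write
$k_n(I)=k(f^{-1}(I)\times\rr^n)$, and define $h_n(I)$ likewise. Cut an interval
$I$ into halves $I_1,I_2$ meeting at $m$. Proposition~\ref{prop:MV}, applied to
$\XX\times\rr^n$, compares the exact sequence
$$k_{n+1}(I_1)\oplus k_{n+1}(I_2)\to k_{n+1}(m)\xrightarrow{\ \partial\ }k_n(I)
\to k_n(I_1)\oplus k_n(I_2)\to k_n(m)$$
with its analogue for $h$. By hypothesis $c$ is bijective on the two terms at
$m$.

\emph{Surjectivity.} Suppose that $\omega\in h_n(I)$ restricts to $c(x_1)$ on
$I_1$ and to $c(x_2)$ on $I_2$. Then $x_1$ and $x_2$ agree at $m$, so they come
from some $x\in k_n(I)$. The class $\omega-c(x)$ lies in
$\partial h_{n+1}(m)=c(\partial k_{n+1}(m))$. Hence $\omega$ is in the image of
$c$.

A class $\omega$ outside the image would therefore stay outside the image on a
nested sequence of intervals shrinking to a point $\lambda$. But
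$\omega|_\lambda=c(x)$ for some $x$. By continuity, $x$ extends to one of these
intervals, and $c(x)=\omega$ holds on a later one. This is a contradiction, so
$c:k_n(I)\to h_n(I)$ is surjective for all $I$ and $n$.

\emph{Injectivity.} Suppose that $x\in k_n(I)$ is killed by $c$ and vanishes on
both halves. Then $x=\partial y$ with $\partial c(y)=0$, so $c(y)$ comes from
$h_{n+1}(I_1)\oplus h_{n+1}(I_2)$. By the surjectivity just proved and by
injectivity at $m$, the class $y$ comes from $k_{n+1}(I_1)\oplus k_{n+1}(I_2)$.
Hence $x=0$.

A non-zero element of the kernel would therefore stay non-zero on a nested
sequence of intervals shrinking to a point. It vanishes at that point, since the
fibre is good. This contradicts continuity.
\end{pf}

\begin{trivlist}\item[]{\sc Proof of Theorem \ref{thm:main}.}
Let $Z\subset X$ be compact. Finitely many continuous functions
$f_1,\dots,f_r:Z\to[0,1]$ separate its points. Indeed, in a chart the
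coefficients of the polynomial
$(\lambda,y)\mapsto\prod_{g\in G}(\lambda-\langle y,gv\rangle)$ are invariant
functions of $v$, and they determine the orbit of $v$ by unique factorization.
Cover $Z$ by the images of finitely many charts, with a partition of unity
$(\varphi_j)$. Take the $\varphi_j$ together with their products with the
coefficients of the corresponding charts, and rescale.

The fibres of $(f_1,\dots,f_r)$ are points or empty, so they are good by
Proposition~\ref{prop:point}. By Lemma~\ref{lem:bisect} and descending induction
on $l$, the fibres of $(f_1,\dots,f_l)$ are good for every $l$. For $l=0$ this
says that $Z$ is good.

Now choose a strictly positive continuous function $X\to[0,1]$ vanishing at
infinity. Its fibres are compact, so $X$ is good by Lemma~\ref{lem:bisect}.
Taking $n=0$, we see that
$\tau\circ\ch:K^i_\alpha(\XX)\otimes\cc\to H^i_c(\XX,\alpha)$ is an isomorphism for
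$i=0,1$. By Corollary~\ref{cor:HP}, $\tau$ is an isomorphism, and therefore so is
$\ch$.\hfill$\Box$
\end{trivlist}

\end{document}
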